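\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Rset}{\mathbb{R}}
\begin{document}
\title{The Salesman's Improved Shortcuts for Relaxed Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How well can the Travelling Salesman Problem (TSP) be approximated if the triangle inequality holds only up to a factor $\beta\ge1$? Unless $P=NP$, the ratio has to grow linearly with $\beta$. The best linear bound, $4\beta$, was proved by Bender and Chekuri in 2000. For small $\beta$ the best bound is M\"omke's $\frac34\beta^2+\frac34\beta$.

In this paper we improve the linear bound from $4\beta$ to $\frac52\beta$. The guarantee holds against the subtour LP, whose integrality gap for these costs is shown to lie between $\frac23(\beta+1)$ and $\frac52\beta$. We also lower M\"omke's bound by $\frac38(\beta-1)$, so the best known ratio improves for every $\beta>1$.

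One step of the proof parallels an argument that Boyd and Seb\H{o} used for half-integer points of the metric TSP. Matroid intersection decomposes the LP solution into trees with a prescribed number of edges in each colour class. This structure makes parity correction cheap, and lets us control the transitions of an Eulerian trail.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K_n=(V,E)$ be the complete graph on $n\ge3$ nodes, with costs $c\in\Rset_+^E$. The \emph{Travelling Salesman Problem} (TSP) asks for a cheapest Hamiltonian cycle, whose cost we denote by $OPT(c)$. For $\beta\ge1$, the costs form a \emph{$\beta$-metric} if
\begin{equation}\label{eq:beta}
c_{uw}\le\beta\,(c_{uv}+c_{vw})\qquad\mbox{for all }u,v,w\in V,
\end{equation}
where $c_{vv}:=0$. Metrics are the case $\beta=1$. By convexity, the $p$-th power of a metric is a $2^{p-1}$-metric for every $p\ge1$.

For $U\subseteq V$, let $\delta(U)$ and $E[U]$ be the sets of edges with one end and with both ends in $U$, respectively. For a multiset $F$ of edges, $\chi^F$ is its vector of multiplicities, and $x(F):=\sum_e\chi^F_ex_e$. The \emph{subtour LP} minimizes $cx$ over the polytope $S^n$ defined by
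\begin{eqnarray}
x(\delta(v))=2&&\mbox{for all }v\in V,\label{eq:deg}\\
x(\delta(U))\ge2&&\mbox{for all }\emptyset\ne U\subsetneq V,\label{eq:cut}\\
0\le x_e\le1&&\mbox{for all }e\in E.\label{eq:box}
\end{eqnarray}
Its optimum $LP(c)$ is at most $OPT(c)$. The \emph{integrality gap} for a class of costs is the supremum of $OPT(c)/LP(c)$ over that class.

For metrics, Christofides' algorithm \cite{Chr} has ratio $\frac32$, also against $LP(c)$ \cite{Wol}, and a slightly smaller ratio is now known \cite{KKO}. These algorithms find a cheap closed walk and then skip repeated nodes. For $\beta>1$ the second step is no longer free, since skipping several nodes in a row requires repeated use of (\ref{eq:beta}).

Most known ratios are therefore quadratic in $\beta$. Andreae and Bandelt \cite{AB} obtained $\frac32\beta^2+\frac12\beta$, Andreae \cite{And} obtained $\beta^2+\beta$, and B\"ockenhauer et al.\ \cite{BHKSU} obtained $\frac32\beta^2$. The best of this kind is $\frac34\beta^2+\frac34\beta$, due to M\"omke \cite{Mom}.

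Bender and Chekuri \cite{BC} showed that the true dependence is linear. They proved that a ratio of $1+\varepsilon\beta$ is NP-hard to achieve for some fixed $\varepsilon>0$, and gave a $4\beta$-approximation algorithm. One factor $2$ in their bound comes from approximating a cheapest $2$-connected spanning subgraph. The other comes from Fleischner's theorem \cite{Fle}, which gives a Hamiltonian cycle in the square of this subgraph, at the price of using edges twice. The following question has remained open since then.

\begin{problem}\label{prob}
Is there a constant $\gamma<4$ such that the TSP with $\beta$-metric costs has a polynomial-time $\gamma\beta$-approximation algorithm for all $\beta\ge1$?
\end{problem}

A recent preprint \cite{LSZ} gives further approximation and hardness bounds under a parameterized triangle inequality. To our knowledge, it leaves the above ratios for $\beta>1$ unchanged.

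We approach Problem~\ref{prob} through a polyhedron that depends on neither $c$ nor $\beta$. A \emph{tour} is a multiset of edges forming a connected spanning subgraph with all degrees even. An Eulerian trail of a tour is a cyclic sequence of \emph{occurrences} of nodes. A \emph{marking} selects exactly one occurrence of each node. The marked occurrences list the nodes of a Hamiltonian cycle, and they cut the trail into $n$ pieces, which we call \emph{hops}.

A \emph{$2$-hop tour} is a tour that has an Eulerian trail and a marking in which each hop has at most two edges. Equivalently, every edge of the trail has a marked end. Applying (\ref{eq:beta}) once to each hop, we see that
\begin{equation}\label{eq:shortcut}
\mbox{a $2$-hop tour $H$ yields a Hamiltonian cycle of cost at most $\beta\,c(H)$.}
\end{equation}
Let $R^n$ be the set of vectors that are coordinatewise at least some convex combination of vectors $\chi^H$ of $2$-hop tours $H$.

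In this paper we prove that $\frac52S^n\subseteq R^n$. We make the proof algorithmic, and so answer Problem~\ref{prob} with $\gamma=\frac52$.

\begin{theorem}\label{thm:intro}
Let $c$ be a $\beta$-metric, $\beta\ge1$. One can find in deterministic polynomial time
\begin{itemize}
\item[(i)] a Hamiltonian cycle of cost at most $\frac52\beta\,LP(c)$, and
\item[(ii)] a Hamiltonian cycle of cost at most $\left(\frac34\beta^2+\frac38\beta+\frac38\right)OPT(c)$.
\end{itemize}
\end{theorem}

Part (i) is the main result. Part (ii) is a short refinement of M\"omke's theorem, and is the better of the two bounds up to $\beta\approx2.64$. Together they improve on $\min\{4\beta,\frac34\beta^2+\frac34\beta\}$ for every $\beta>1$. We do not determine the best constant $\gamma$.

We present our decomposition of the LP solution in the style of the work of Boyd and Seb\H{o} \cite{BS} on square points of the metric TSP. They use matroid intersection to write an LP solution as a convex combination of \emph{rainbow} trees, which contain exactly one edge of each colour and need less parity correction. They also obtain Hamiltonian cycles from Eulerian trails with restricted transitions, by a theorem of Kotzig \cite{Kot}. Here a similar decomposition is applied to arbitrary points of $S^n$, for another purpose. The colour class of a node consists of the arcs entering it. We take two arcs of each colour, because a marked occurrence can serve as the marked end of two edges.

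Section~\ref{sec:tools} develops our tools, and proves Theorem~\ref{thm:intro}(ii) along the way. In Section~\ref{sec:main} we turn the resulting pairs of trees into $2$-hop tours, which is the main new step, and bound the integrality gap from both sides. Section~\ref{sec:alg} gives the algorithm of Theorem~\ref{thm:intro}(i).

\section{Polyhedral Preliminaries and Two Tools}\label{sec:tools}

Constraints (\ref{eq:deg}) and (\ref{eq:cut}) imply that every $x\in S^n$ satisfies
\begin{equation}\label{eq:rank}
x(E[U])\le|U|-1\qquad\mbox{for all }\emptyset\ne U\subsetneq V.
\end{equation}
By the \emph{polytope} of a matroid we mean the convex hull of the incidence vectors of its independent sets. We need two results of Edmonds; see also \cite[Chapters 41 and 48]{Sch}.

\begin{theorem}\label{thm:edmonds}\cite{Edm}
\begin{itemize}
\item[(i)] Let $f$ be a nondecreasing, integer-valued, submodular function on the subsets of a finite set, with value $1$ on every singleton ($f(\emptyset)$ may be negative). The sets $I$ such that $|F|\le f(F)$ for all nonempty $F\subseteq I$ are the independent sets of a matroid. Its polytope is $\{z\ge0: z(F)\le f(F)\mbox{ for all }F\ne\emptyset\}$.
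\item[(ii)] A vector that lies in the polytopes of two matroids is a convex combination of incidence vectors of their common independent sets.
\end{itemize}
\end{theorem}

\subsection{Eulerian Trails with Prescribed Transitions}\label{sub:trails}

To show that a tour is a $2$-hop tour, we decide in advance which end of each edge will be marked. If two edges choose the same node, they must be consecutive on the trail, so a transition is prescribed there. This device is familiar from the short proofs of Fleischner's theorem \cite{Geo,AGRT}.

Let $H$ be a multiset of edges, in which we regard copies as different edges. An \emph{ownership} assigns each edge to one of its ends, so that no node owns more than two edges. A node that owns two edges is called \emph{split}.

Form a graph $H^*$ as follows. For every split node $v$, detach its two owned edges from $v$ and attach them to a new node $v^*$. Delete $v$ if no edge remains at it. Note that an edge owned by $v$ is never detached at its other end.

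\begin{lemma}\label{lem:own}
Suppose that every node has positive even degree in $H$, and that $H^*$ is connected for some ownership. Then $H$ is a $2$-hop tour.
\end{lemma}

\begin{proof}
All degrees of $H^*$ are even, so $H^*$ has an Eulerian trail. Identifying each $v^*$ with $v$ makes it an Eulerian trail of $H$. If $v$ is split, mark the occurrence that comes from $v^*$. If $v$ owns one edge, mark the occurrence of $v$ at the end of that edge. Otherwise mark any occurrence of $v$. Every edge is now marked at its owner.\qed
\end{proof}

Before using this lemma, we look at what can be done with an arbitrary trail, if some hops may have three edges. Choosing one element from each of certain pairs already gives the second part of Theorem~\ref{thm:intro}. The tour is supplied by M\"omke.

\begin{theorem}\label{thm:momke}\cite{Mom}
For any $c\in\Rset_+^E$, one can find in polynomial time a tour with all degrees at most $4$ and of cost at most $\frac32OPT(c)$.
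\end{theorem}

M\"omke shortcuts this tour at a factor of $\frac12(\beta^2+\beta)$. The small gain below comes from the edges that form a hop on their own.

\begin{theorem}\label{thm:small}
Let $c$ be a $\beta$-metric and let $H$ be a tour with all degrees at most $4$. One can find in polynomial time a Hamiltonian cycle of cost at most $\frac14(2\beta^2+\beta+1)\,c(H)$.
\end{theorem}

\begin{proof}
Fix an Eulerian trail of $H$, and call an occurrence \emph{double} if its node has degree $4$. Colour the edges alternately with two colours along the trail, starting at a node of degree $2$ if there is one. If there is none, the number of edges is even. In both cases, the two edges at a double occurrence get different colours. Choose one colour uniformly at random, and call its edges \emph{guards}.

Define a graph on the double occurrences. Join the two occurrences of each node of degree $4$, and join the two ends of each guard whose ends are both double. This graph is a union of two matchings, so it is bipartite. Fix a bipartition and choose one of its classes uniformly at random. Mark this class, together with all occurrences that are not double. This is a marking in which every guard has a marked end. Each unmarked occurrence is an end of a guard, so hops have at most three edges.

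For an edge $e$, let $p_e$ be the probability that both its ends are unmarked. This requires that $e$ is not a guard, and that a given end of $e$ is not in the chosen class. Hence $p_e\le\frac14$. Exchanging the two classes shows that both ends of $e$ are marked with probability at least $p_e$.

Consider a hop with three edges, of costs $c_1,c_2,c_3$ in this order. By (\ref{eq:beta}), its shortcut costs at most $\beta^2(c_1+c_2)+\beta c_3$, and also at most $\beta c_1+\beta^2(c_2+c_3)$. We use the average of these bounds. The Hamiltonian cycle is then paid for if the cost of each edge is multiplied by
\begin{itemize}
\item[--] $1$, if the edge forms a hop on its own;
\item[--] $\beta$, if it lies in a hop with two edges;
\item[--] $\beta^2$, if it is the middle edge of a hop with three edges;
\item[--] $\frac12(\beta^2+\beta)$, if it is the first or last edge of such a hop.
\end{itemize}
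In the last case, one of the two neighbours of the edge on the trail has both ends unmarked. This has probability at most $\frac12$. The expected multiplier of $e$ is therefore at most
\[
\beta-(\beta-1)p_e+(\beta^2-\beta)p_e+\frac{\beta^2-\beta}4
\;\le\;\beta+\frac{(\beta-1)^2}4+\frac{\beta^2-\beta}4
\;=\;\frac{2\beta^2+\beta+1}4 .
\]
There are only four random outcomes, and we return the best one.\qed
\end{proof}

Theorems~\ref{thm:momke} and~\ref{thm:small} together prove Theorem~\ref{thm:intro}(ii).

\subsection{Rainbow Pairs of Trees}\label{sub:rainbow}

Fix a \emph{root} $r\in V$. An \emph{ordered pair} consists of a linear order $<$ on $V\setminus\{r\}$ and two maps $a,b:V\setminus\{r\}\to V$, such that for every $v\ne r$:
\begin{itemize}
\item[(A)] $a(v)=r$ or $a(v)<v$;
\item[(B)] $b(v)=r$ or $b(v)>v$.
\end{itemize}
The \emph{$A$-edge} of $v$ joins $v$ to $a(v)$, and its \emph{$B$-edge} joins $v$ to $b(v)$. These edges form two spanning trees $A$ and $B$, and we denote the ordered pair by $(A,B)$. Reversing the order shows that $(B,A)$ is also an ordered pair.

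\begin{theorem}\label{thm:rainbow}
For every $x\in S^n$, some convex combination of the vectors $\chi^A+\chi^B$ of ordered pairs $(A,B)$ is at most $2x$.
\end{theorem}

We prove this in two lemmas. Their content is known, and we include proofs to have the exact form we need. The first is a case of the theory of rooted connectivity of Frank and Tardos \cite{FT}, which Frank \cite{Fra} reduced to matroid intersection. Applying that theory to both orientations of each edge is also a standard way to approximate $2$-connected subgraphs \cite{KR}. The second lemma is a case of the results on independent branchings and low-high orders \cite{Whi,GT}.

Call a loopless digraph with root $r$ \emph{robust} if no arc enters $r$, exactly two arcs enter every other node, and every $v\ne r$ remains reachable from $r$ when any node outside $\{r,v\}$ is deleted. Parallel arcs are allowed.

Let $\vec E$ consist of both orientations of every edge of $K_n$, except for the arcs entering $r$. For a set $F$ of arcs, let $N(F)$ be the set of their ends and $N^+(F)$ the set of their heads. We define two matroids on $\vec E$.
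\begin{itemize}
\item[--] Colour each arc by its head. A set is independent in $M_1$ if it has at most two arcs of each colour.
\item[--] Let $f(F):=|N(F)|+|N^+(F)|-2$. A set $I$ is independent in $M_2$ if $|F|\le f(F)$ for every nonempty $F\subseteq I$ that contains no arc leaving $r$.
\end{itemize}
The function $f$ satisfies the conditions of Theorem~\ref{thm:edmonds}(i). Thus $M_2$ is the direct sum of the matroid given by that theorem and the free matroid on the arcs leaving $r$.

\begin{lemma}\label{lem:matroid}
Every common independent set of $M_1$ and $M_2$ with $2(n-1)$ arcs forms a robust digraph. For $x\in S^n$, the vector $z\in\Rset^{\vec E}$ defined by $z_{(u,v)}:=x_{uv}$ is a convex combination of incidence vectors of such sets.
\end{lemma}

\begin{proof}
Such a set $I$ has exactly two arcs of each colour. Suppose that deleting a node $y\ne r$ leaves a nonempty set $X$ of nodes unreachable from $r$, where $y\notin X$. Let $F$ consist of the arcs of $I$ with head in $X$. All their tails lie in $X\cup\{y\}$, so $f(F)\le2|X|-1$. But $|F|=2|X|$, a contradiction. So $I$ is robust.

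By (\ref{eq:deg}) and (\ref{eq:box}), we have $0\le z\le1$, and $z$ has total value $2$ on each colour class. Hence $z$ lies in the polytope of $M_1$. Now let $F$ be a nonempty set of arcs, none leaving $r$. Put $U:=N(F)$ and $X:=N^+(F)$, so that $\emptyset\ne X\subseteq U\subseteq V\setminus\{r\}$. Only edges of $E[U]$ have an orientation in $F$, and only edges of $E[X]$ can have both. By (\ref{eq:rank}),
\[
z(F)\le x(E[U])+x(E[X])\le(|U|-1)+(|X|-1)=f(F).
\]
So $z$ also lies in the polytope of $M_2$, and Theorem~\ref{thm:edmonds}(ii) applies. Since $z(\vec E)=2(n-1)$, which is the rank of $M_1$, every set in the convex combination has $2(n-1)$ arcs.\qed
\end{proof}

\begin{lemma}\label{lem:order}
Given a robust digraph $D$, one can find in polynomial time an ordered pair on its nodes such that the two arcs entering each $v\ne r$ are $(a(v),v)$ and $(b(v),v)$.
\end{lemma}

\begin{proof}
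We use induction on the number of nodes. With two nodes, both arcs leave $r$ and the claim is clear. So let $D$ have at least three nodes. Some arc leaves $r$, so the other nodes have average out-degree less than $2$. Choose $v\ne r$ of out-degree at most $1$. Let $u$ and $u'$ be the tails of the arcs entering $v$. By robustness, they are distinct unless both equal $r$.

\smallskip\noindent
Case 1: no arc leaves $v$. Then $D-v$ is robust, and we order it by induction. If one of $u,u'$ is $r$, put $v$ first and let $a(v):=r$, with the other tail as $b(v)$. Otherwise insert $v$ between $u$ and $u'$.

\smallskip\noindent
Case 2: one arc $(v,w)$ leaves $v$. If $(r,w)$ is an arc, name the tails so that $u\ne w$. If not, Menger's theorem gives two internally disjoint paths from $r$ to $w$. One of them ends with $(v,w)$, and we let $u$ be the node preceding $v$ on it. Let $D'$ arise from $D-v$ by adding an arc $(u,w)$.

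By the choice of $u$, the node $w$ is reachable in $D'-y$ for every $y\notin\{r,w\}$. Consider any other node $t\ne r$ of $D'$, and any node $y\notin\{r,t\}$ of $D'$. Take a path from $r$ to $t$ in $D-y$. If it avoids $v$, it lies in $D'-y$. Otherwise it passes through $w$, so $y\ne w$, and its part from $w$ to $t$ lies in $D'-y$. In both cases $t$ is reachable in $D'-y$. Thus $D'$ is robust.

Order $D'$ by induction. After reversing the order if necessary, the new arc is $(a(w),w)$, so $u=r$ or $u<w$. Insert $v$ as follows.
\begin{itemize}
\item[--] If $u=r$, put $v$ first, with $a(v):=r$ and $b(v):=u'$.
\item[--] If $u\ne r$, and $u'=r$ or $u'>u$, put $v$ just after $u$, with $a(v):=u$ and $b(v):=u'$.
\item[--] Otherwise $u'<u$. Put $v$ just before $u$, with $a(v):=u'$ and $b(v):=u$.
\end{itemize}
In each case $v<w$, and we set $a(w):=v$.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:rainbow}.}
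Apply Lemma~\ref{lem:order} to each digraph in the convex combination of Lemma~\ref{lem:matroid}. Each edge $e$ has at most two orientations in $\vec E$, and $z$ has value $x_e$ on each of them.\qed

\section{Improved Bounds for Relaxed Metrics}\label{sec:main}

In this section we show that properties (A) and (B) suffice to build a cheap $2$-hop tour. We use $A$ for connectivity and $B$ for parity correction, and let each node own its $A$-edge and its $B$-edge.

The difficulty is that a node which uses both edges is split, and this may cut off the subtree of $A$ below it. In that case we correct the parity by doubling edges along a path of $A$, as in the proofs of Fleischner's theorem \cite{Geo,AGRT}. The saving comes from the fact that such a path only ever starts at a node where $A$ branches. We may choose the branch, so no edge need be doubled more than half of the time.

Fix an ordered pair $(A,B)$. We regard $A$-edges and $B$-edges as different edges, even when they have the same ends. A node $w$ is a \emph{child} of $v$ if $a(w)=v$, and $k(v)$ denotes the number of children of $v$. For each $v\ne r$ with $k(v)>0$, suppose that one child $d(v)$ has been \emph{designated}.

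\medskip\noindent
{\bf Construction (TOUR)}

\smallskip\noindent
Process the nodes $v\ne r$ in increasing order. Initially no edge is taken and no node is \emph{called}.
\begin{enumerate}
\item Let $h(v)$ be the number of nodes $u$ with $b(u)=v$ whose $B$-edge has been taken.
\item Take $m(v)$ copies of the $A$-edge of $v$, where
\[
m(v):=\begin{cases}
1&\mbox{if $v$ has not been called,}\\
2&\mbox{if $v$ has been called and $h(v)=0$,}\\
0&\mbox{if $v$ has been called and $h(v)>0$.}
\end{cases}
\]
\item If $m(v)+k(v)+h(v)$ is odd, do one of the following.
\begin{enumerate}
\item If $h(v)>0$ or $k(v)=0$, take the $B$-edge of $v$.
\item Otherwise, call $d(v)$.
\end{enumerate}
\end{enumerate}
Let $H$ be the multiset of edges taken.

\medskip
By (B), every $u$ with $b(u)=v$ is processed before $v$, so $h(v)$ does not change later. By (A), a node is processed before its children, so each call is made in time. The root calls nobody. We record three consequences of the rules.
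\begin{itemize}
\item[(P1)] A node $v$ that calls has $h(v)=0$, and does not take its $B$-edge.
\item[(P2)] A node $v$ with $m(v)=2$ does not take its $B$-edge.
\item[(P3)] If a node $v$ with $k(v)=1$ calls, then $m(v)=2$.
\end{itemize}
For (P2), note that $m(v)=2$ implies $h(v)=0$. Step 3(a) would then require $k(v)=0$, but in that case the sum in Step 3 is even. For (P3), we have $h(v)=0$ by (P1), so $m(v)\in\{1,2\}$, and $m(v)+1$ must be odd.

\begin{lemma}\label{lem:tour}
For any choice of the designated children, $H$ is a $2$-hop tour.
\end{lemma}

\begin{proof}
We check the conditions of Lemma~\ref{lem:own}.

Let $v\ne r$. Each child of $v$ contributes one edge at $v$, except that a called child contributes an even number. So the degree of $v$ has the parity of $m(v)+k(v)+h(v)$, changed once if Step 3(a) or 3(b) is executed. It is therefore even. It is positive because $m(v)>0$ or $h(v)>0$. The degree of $r$ is even because all other degrees are. It is positive because the first node of the order is a child of $r$ and is not called.

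Define an ownership as follows. If the $B$-edge of $v$ is taken, $v$ owns it. If $m(v)\ge1$, then $v$ owns one copy of its $A$-edge. If $m(v)=2$, the other copy is owned by $a(v)$, which is the node that called $v$. By (P1), no node owns more than two edges. The root owns none. By (P2), a node $v$ is split exactly in the following two situations:
\begin{itemize}
\item[(S1)] $m(v)=1$ and $v$ takes its $B$-edge;
\item[(S2)] $v$ has a child $w$ with $m(w)=2$.
\end{itemize}

From now on, unstarred names denote the nodes of $V$ that are present in $H^*$.

\medskip\noindent
{\bf Claim.} Every unstarred node $v\ne r$ is connected in $H^*$ to $r$ or to an unstarred node smaller than $v$.

\medskip\noindent
Case 1: $h(v)>0$. Some $u<v$ with $b(u)=v$ takes its $B$-edge, and $m(u)\le1$ by (P2). If $m(u)=0$, then $u$ is not split, and $v$ is adjacent to $u$ in $H^*$. If $m(u)=1$, then $H^*$ contains the path $v,u^*,a(u)$, where $a(u)=r$ or $a(u)<u<v$.

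\medskip\noindent
Case 2: $h(v)=0$. Let $v_0,v_1,\dots,v_j$ be a maximal sequence containing $v$ in which, for every $i\ge1$, the node $v_i$ is a child of $v_{i-1}$ and $m(v_i)=2$. The node $v_0$ equals $v$ or calls, so $v_0\ne r$ and $h(v_0)=0$. By maximality $m(v_0)\ne2$, and hence $m(v_0)=1$. Put $v_{-1}:=a(v_0)$. This is $r$ or a node smaller than $v$, so it suffices to connect $v$ to $v_{-1}$.

Suppose that $j=0$. Then (S2) does not hold for $v$. If (S1) held, Step 3(a) and $h(v)=0$ would give $k(v)=0$, so $v$ would have degree $2$ and would have been deleted from $H^*$. Thus $v$ is not split, and its $A$-edge joins it to $v_{-1}$.

Suppose that $j\ge1$. The nodes $v_0,\dots,v_{j-1}$ are split by (S2), and $H^*$ contains the paths
\[
v_{i-1},\;v_i^*,\;v_{i+1}\qquad(i=0,\dots,j-1).
\]
They connect all nodes of $v_{-1},v_0,\dots,v_j$ that have even index, and likewise all that have odd index. The node $v_j$ is not split, since $m(v_j)=2$ and the sequence is maximal. So the copy of its $A$-edge that it owns joins $v_j$ to $v_{j-1}$ in $H^*$. Hence all of $v_{-1},\dots,v_j$ lie in one component, and the claim is proved.

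\medskip
By induction along the order, all unstarred nodes are connected to $r$. Every starred node is adjacent to an unstarred one, so $H^*$ is connected.\qed
\end{proof}

\begin{theorem}\label{thm:pair}
For every ordered pair $(A,B)$ we have $\frac32\chi^A+\chi^B\in R^n$.
\end{theorem}

\begin{proof}
Choose each $d(v)$ uniformly at random among the children of $v$, and run (TOUR). We show by induction along the order that $\Pr[m(w)=2]\le\frac12$ for every $w\ne r$.

Let $v:=a(w)$. If $v=r$, then $w$ is never called. If $v\ne r$ and $k(v)\ge2$, then $w$ is called only if $d(v)=w$, which has probability at most $\frac12$. If $v\ne r$ and $k(v)=1$, then by (P3) the node $w$ is called only if $m(v)=2$. This has probability at most $\frac12$ by induction.

So every $A$-edge has expected multiplicity at most $\frac32$, and every $B$-edge is taken at most once. By Lemma~\ref{lem:tour}, the expectation of $\chi^H$ is a convex combination of incidence vectors of $2$-hop tours.\qed
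\end{proof}

The main result follows by letting the two trees exchange their roles.

\begin{theorem}\label{thm:main}
If $x\in S^n$, then $\frac52x\in R^n$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:pair} to $(A,B)$ and to $(B,A)$, and take the average. This gives $\frac54(\chi^A+\chi^B)\in R^n$ for every ordered pair. The set $R^n$ is convex and closed under increasing coordinates, so Theorem~\ref{thm:rainbow} gives $\frac54\cdot2x\in R^n$.\qed
\end{proof}

\begin{corollary}\label{cor:gap}
If $c$ is a $\beta$-metric, then $OPT(c)\le\frac52\beta\,LP(c)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to an optimal solution of the subtour LP. Since $c\ge0$, some $2$-hop tour costs at most $\frac52LP(c)$. Now use (\ref{eq:shortcut}).\qed
\end{proof}

We next show that the gap does grow linearly, by raising the classical $\frac43$ example to a power. Let $G_k$, $k\ge2$, consist of two triangles joined by three disjoint paths with $k$ edges each, so that $n=3k+3$. Let $p:=1+\log_2\beta$, and let $c$ be the $p$-th power of the distance in $G_k$. This is a $\beta$-metric. The vector that equals $1$ on the paths and $\frac12$ on the triangles lies in $S^n$, so $LP(c)\le3k+3$.

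Take any Hamiltonian cycle, and replace its edges by shortest paths of $G_k$, of lengths $\ell_1,\dots,\ell_n$. This gives a closed spanning walk of length $L=\sum_i\ell_i$. Along each of the three long paths, the multiplicities in this walk have the same parity, and at most one of them is zero. The three parities have an even sum, so at least one path is even. An even path contributes at least $2(k-1)\ge k$ to $L$, and an odd one at least $k$. Hence $L\ge4k-2$.

By convexity, $\ell^p\ge1+(\ell-1)(2\beta-1)$ for every integer $\ell\ge1$. The cycle therefore costs at least
\[
n+(L-n)(2\beta-1)\;\ge\;3k+3+(k-5)(2\beta-1).
\]
Letting $k$ tend to infinity, and using Corollary~\ref{cor:gap}, we obtain the following.

\begin{corollary}\label{cor:both}
The integrality gap of the subtour LP for $\beta$-metrics lies between $\frac23(\beta+1)$ and $\frac52\beta$.
\end{corollary}

Two questions remain. We do not know whether $\chi^A+\chi^B\in R^n$ holds for every ordered pair; by Theorem~\ref{thm:rainbow} this would give the bound $2\beta$. We also do not know whether $\frac32S^n\subseteq R^n$. That would strengthen Wolsey's theorem \cite{Wol} and give $\frac32\beta$, but it would require a cheaper starting point than a pair of trees.

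\section{Related Algorithms}\label{sec:alg}

The proof of Theorem~\ref{thm:main} uses two convex combinations. We replace the first by one weighted matroid intersection, and the second by a greedy choice. The resulting algorithm does not solve the subtour LP, and does not need to know $\beta$.

For $w\ne r$, the \emph{branch} of $w$ is the path in $A$ that starts with the edge from $a(w)$ to $w$, and continues away from the root for as long as the current node has exactly one child.

\medskip\noindent
{\bf Algorithm (HAM)}

\smallskip\noindent
{\bf Input}: Costs $c\in\Rset_+^E$.

\smallskip\noindent
{\bf Output}: A Hamiltonian cycle of $K_n$.
\begin{enumerate}
\item Choose any root $r$, and give each arc of $\vec E$ the cost of its edge. Find a cheapest common independent set of $M_1$ and $M_2$ with $2(n-1)$ arcs.
\item Turn it into an ordered pair $(A,B)$ by Lemma~\ref{lem:order}. Reverse the order if necessary, so that $c(A)\le c(B)$.
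\item For each $v\ne r$ with $k(v)>0$, designate a child whose branch is cheapest.
\item Run (TOUR). Find an Eulerian trail of $H^*$, mark it as in Lemma~\ref{lem:own}, and output the nodes in the order of their marked occurrences.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Algorithm (HAM) runs in polynomial time, and the $2$-hop tour it constructs costs at most $\frac52LP(c)$. If $c$ is a $\beta$-metric, its output costs at most $\frac52\beta\,LP(c)$.
\end{theorem}

\begin{proof}
To test whether a set $I$ is independent in $M_2$, discard its arcs leaving $r$. Then, for each remaining arc $e$, minimize the submodular function $f(F)-|F|$ over the subsets $F$ containing $e$, and check that the minimum is nonnegative. This takes polynomial time, and hence so does the weighted matroid intersection in Step 1 \cite[Chapters 41 and 45]{Sch}. The other steps are clearly polynomial.

Lemma~\ref{lem:matroid}, applied to an optimal solution of the subtour LP, shows that the set sought in Step 1 exists and that $c(A)+c(B)\le2LP(c)$.

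Consider a node $w$ with $m(w)=2$. Its parent $a(w)$ has called, and so is not the root. If this parent has only one child, then its own $A$-edge is doubled too, by (P3). Continuing towards the root, we reach a node $v\ne r$ with $k(v)\ge2$ that has called $d(v)$. Thus every doubled $A$-edge lies in the branch of $d(v)$ for some $v\ne r$ with $k(v)\ge2$.

The branches of the children of all such nodes $v$ are pairwise edge-disjoint. At each $v$, the designated branch is the cheapest of at least two. So the doubled edges have total cost at most $\frac12c(A)$. Using $c(A)\le c(B)$, we get
\[
c(H)\;\le\;\tfrac32c(A)+c(B)\;\le\;\tfrac54\bigl(c(A)+c(B)\bigr)\;\le\;\tfrac52LP(c).
\]
By Lemma~\ref{lem:tour}, $H$ is a $2$-hop tour, and (\ref{eq:shortcut}) gives the last assertion.\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. As an application, let $c$ be the $p$-th power of an arbitrary metric, and apply Theorem~\ref{thm:alg} with $\beta=2^{p-1}$. Taking $p$-th roots gives the following.

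\begin{corollary}
For every fixed integer $p\ge1$, the problem of finding a Hamiltonian cycle in a metric space that minimizes the $\ell_p$-norm of its edge lengths has a polynomial-time $2\left(\frac54\right)^{1/p}$-approximation algorithm.
\end{corollary}

The bound of \cite{BC} gives $2\cdot2^{1/p}$ for this problem. Both ratios tend to $2$ as $p$ grows, and $2$ is best possible for the bottleneck TSP unless $P=NP$ \cite{PR}.

\begin{thebibliography}{99}

\bibitem{AGRT} S. Alstrup, A. Georgakopoulos, E. Rotenberg, C. Thomassen, A Hamiltonian cycle in the square of a 2-connected graph in linear time, Proceedings of SODA, 1645--1649 (2018)

\bibitem{And} T. Andreae, On the traveling salesman problem restricted to inputs satisfying a relaxed triangle inequality, Networks 38, 59--67 (2001)

\bibitem{AB} T. Andreae, H.-J. Bandelt, Performance guarantees for approximation algorithms depending on parametrized triangle inequalities, SIAM Journal on Discrete Mathematics 8, 1--16 (1995)

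\bibitem{BC} M. A. Bender, C. Chekuri, Performance guarantees for the TSP with a parameterized triangle inequality, Information Processing Letters 73, 17--21 (2000)

\bibitem{BHKSU} H.-J. B\"ockenhauer, J. Hromkovi\v{c}, R. Klasing, S. Seibert, W. Unger, Towards the notion of stability of approximation for hard optimization tasks and the traveling salesman problem, Theoretical Computer Science 285, 3--24 (2002)

\bibitem{BS} S. Boyd, A. Seb\H{o}, The salesman's improved tours for fundamental classes, arXiv:1705.02385 (2017)

\bibitem{Chr} N. Christofides, Worst-case analysis of a new heuristic for the travelling salesman problem, Report 388, Carnegie-Mellon University (1976)

\bibitem{Edm} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in: Combinatorial Structures and Their Applications, Gordon and Breach, 69--87 (1970)

\bibitem{Fle} H. Fleischner, The square of every two-connected graph is Hamiltonian, Journal of Combinatorial Theory B 16, 29--34 (1974)

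\bibitem{Fra} A. Frank, Rooted $k$-connections in digraphs, Discrete Applied Mathematics 157, 1242--1254 (2009)

\bibitem{FT} A. Frank, \'E. Tardos, An application of submodular flows, Linear Algebra and its Applications 114/115, 329--348 (1989)

\bibitem{Geo} A. Georgakopoulos, A short proof of Fleischner's theorem, Discrete Mathematics 309, 6632--6634 (2009)

\bibitem{GT} L. Georgiadis, R. E. Tarjan, Dominator tree certification and divergent spanning trees, ACM Transactions on Algorithms 12(1), Article 11 (2016)

\bibitem{KKO} A. R. Karlin, N. Klein, S. Oveis Gharan, A (slightly) improved approximation algorithm for metric TSP, Proceedings of STOC, 32--45 (2021)

\bibitem{KR} S. Khuller, B. Raghavachari, Improved approximation algorithms for uniform connectivity problems, Journal of Algorithms 21, 434--450 (1996)

\bibitem{Kot} A. Kotzig, Moves without forbidden transitions in a graph, Matematick\'y \v{C}asopis 18, 76--80 (1968)

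\bibitem{LSZ} P. Liu, J. Spalding-Jamieson, D. W. Zheng, Improved approximation and hardness bounds for $\beta$-TSP, arXiv:2611.09421 (2026)

\bibitem{Mom} T. M\"omke, An improved approximation algorithm for the traveling salesman problem with relaxed triangle inequality, Information Processing Letters 115, 866--871 (2015); arXiv:1412.6755

\bibitem{PR} R. G. Parker, R. L. Rardin, Guaranteed performance heuristics for the bottleneck travelling salesman problem, Operations Research Letters 2, 269--272 (1984)

\bibitem{Sch} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer (2003)

\bibitem{Whi} R. W. Whitty, Vertex-disjoint paths and edge-disjoint branchings in directed graphs, Journal of Graph Theory 11, 349--358 (1987)

\bibitem{Wol} L. A. Wolsey, Heuristic analysis, linear programming and branch and bound, Mathematical Programming Study 13, 121--134 (1980)

\end{thebibliography}

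\end{document}
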